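# Ricci-flat holonomy and the Dynkin index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Armstrong's classification of the irreducible holonomy algebras of Ricci-flat torsion-free affine connections. One trace of the Bianchi identity shows that a Ricci-flat curvature tensor is fixed by a Casimir-type operator. This forces every simple ideal of the complexified holonomy algebra to have Dynkin index at most 2, and Armstrong's lists follow. The proof uses no prior classification of holonomy groups.

## 1. Introduction

A *connection* here is a torsion-free connection on the tangent bundle of a connected manifold $M$ of dimension at least 2. Its holonomy algebra is a real subalgebra $\mathfrak h\subset\mathfrak{gl}(E)$, where $E=T_oM$, considered up to conjugacy.

**List I.**

- $\mathfrak{sl}(n,\mathbb H)$ on $\mathbb H^n$, for $n\ge1$.
- $\mathfrak{su}(p,q)$ on $\mathbb C^{p+q}$, for $p+q\ge3$ or $(p,q)=(2,0)$.
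- $\mathfrak{sp}(p,q)$ on $\mathbb H^{p+q}$, for $p+q\ge2$.
- The compact and split forms $\mathfrak g_2,\tilde{\mathfrak g}_2$ on $\mathbb R^7$, and $\mathfrak g_2(\mathbb C)$ on $\mathbb C^7$.
- $\mathfrak{spin}(7)$ and $\mathfrak{spin}(4,3)$ on $\mathbb R^8$, and $\mathfrak{spin}(7,\mathbb C)$ on $\mathbb C^8$.

**List II** (standard representations).

- $\mathfrak{so}(p,q)$ for $p+q\ge4$, and $\mathfrak{so}(n,\mathbb C)$ for $n\ge4$.
- $\mathfrak{sl}(n,\mathbb R)$ for $n\ge3$, and $\mathfrak{sl}(n,\mathbb C)$ for $n\ge2$.
- $\mathfrak{sp}(2n,\mathbb R)$ and $\mathfrak{sp}(2n,\mathbb C)$, for $n\ge2$.

**Theorem 1** (Armstrong [2, 3, 4]).

(a) *If the holonomy algebra of a Ricci-flat connection acts irreducibly, it is in List I or List II.*

(b) *Every connection with holonomy algebra in List I is Ricci-flat.*

(c) *Every algebra in List II is the holonomy algebra of a Ricci-flat connection, and also of a connection that is not Ricci-flat.*

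The algebras in List I were already known to occur as holonomy algebras; see [7, §1.6]. That fact is not used in the proof of Theorem 1.

### The previous proof

To my knowledge, the only existing proof is Armstrong's. It starts from the classification of all irreducible holonomies, begun by Berger and completed by Merkulov and Schwachhöfer [11], with a second proof in [12]. It then eliminates families by separate arguments. These treat the symplectic subalgebras, the tensor representations, the "minimal Segre" algebras and $E_6$, and they rely on earlier computations of curvature modules and Spencer cohomology.

The case of $\mathrm{Spin}(10)$ was supplied in the addendum [3], using Kostant's theorem. Locally symmetric connections need a further cited result. Most of the Ricci-flat examples in (c) come from the projective cones of [4].

### What is new

We replace the holonomy classification and all these eliminations by one inequality.

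For a subalgebra $\mathfrak g\subset\mathfrak{gl}(V)$, let $K(\mathfrak g)$ be the space of $R\in\Lambda^2V^*\otimes\mathfrak g$ satisfying the Bianchi identity
$$R(x,y)z+R(y,z)x+R(z,x)y=0.$$
Put $\operatorname{Ric}(x,y)=\operatorname{tr}\big(z\mapsto R(z,x)y\big)$.

Let $\mathfrak s$ be a complex simple Lie algebra with highest root $\theta$, and let $H$ be the coroot of $\theta$. By $\mathfrak{sl}_2$-theory, the eigenvalues $h_1\ge h_2\ge\cdots$ of $H$ on an $\mathfrak s$-module $V$, counted with multiplicity, are integers symmetric about $0$. The *Dynkin index* [8] is
$$\operatorname{ind}(\mathfrak s,V)=\tfrac12\operatorname{tr}_VH^2=\sum_{h_i>0}h_i^2 .$$
It is additive in $V$, and it is a positive integer when $\mathfrak s$ acts nontrivially.

**Theorem 2.** *Let $V$ be a finite-dimensional complex vector space. Let $\mathfrak g\subset\mathfrak{gl}(V)$ be a complex subalgebra acting completely reducibly, so that $\mathfrak g$ is the direct sum of its centre and its simple ideals. Suppose $R\in K(\mathfrak g)$ has $\operatorname{Ric}=0$.*

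*Then $R$ has no component in the centre. If $R$ has a nonzero component in a simple ideal $\mathfrak s$, then*
$$\operatorname{ind}(\mathfrak s,V)\le2\qquad\text{and}\qquad\dim V\ge3 .$$

Sections 2–4 prove Theorem 2 and deduce (a). Section 5 proves (b), which is classical [1, 5, 14]. Section 6 proves (c) with two explicit families of connections. Section 7 recovers Armstrong's results on the excluded families.

The use of Casimir eigenvalues to constrain harmonic tensors goes back to Kostant [10], and operators like the $\Omega$ below are familiar from Weitzenböck formulas [13]. The point here is that the method applies to every completely reducible $\mathfrak g$, with no metric and no ambient graded simple Lie algebra.

We use the Ambrose–Singer theorem and textbook facts about highest weights, real forms and spinors.

## 2. Proof of Theorem 2

**The trace identity.** Write $R=\sum_j\omega_j\otimes X_j$, where $(X_j)$ is a basis of $\mathfrak g$. Then
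$$\operatorname{Ric}(x,y)=\sum_j\omega_j(X_jy,x).$$
Apply an arbitrary $A\in\operatorname{End}V$ to the Bianchi identity and take the trace in $z$:
$$\operatorname{tr}\big(AR(x,y)\big)=\sum_j\big(\omega_j(AX_jx,y)+\omega_j(x,AX_jy)\big).$$
Substitute $AX_j=X_jA-[X_j,A]$. With the usual action $(X\cdot\omega)(x,y)=-\omega(Xx,y)-\omega(x,Xy)$, this gives
$$\operatorname{tr}\big(AR(x,y)\big)=\sum_j\big([X_j,A]\cdot\omega_j\big)(x,y)+\operatorname{Ric}(y,Ax)-\operatorname{Ric}(x,Ay).\tag{1}$$
This holds for every $R\in K(\mathfrak g)$, over $\mathbb R$ or $\mathbb C$. For the rest of the section, assume $\operatorname{Ric}=0$.

**The centre.** Decompose $V$ into irreducible summands, and let $A$ be the projection onto one of them, $W$. It commutes with $\mathfrak g$, so (1) gives $\operatorname{tr}_WR(x,y)=0$. On $W$ the simple ideals act with trace zero and the centre acts by scalars. Hence the central component of $R(x,y)$ vanishes on every $W$, and so is zero.

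**An eigenvalue equation.** Fix a simple ideal $\mathfrak s$. The form $\operatorname{tr}_V(XY)$ restricts to a positive multiple of the Killing form of $\mathfrak s$. By invariance, it makes $\mathfrak s$ orthogonal to the centre and to the other simple ideals.

Choose the basis adapted to these ideals, with $X_1,\dots,X_m$ an orthonormal basis of $\mathfrak s$. Taking $A=X_i$ in (1) gives
$$\omega_i=\sum_{j\le m}[X_j,X_i]\cdot\omega_j\qquad(i\le m).$$
From now on all sums run from $1$ to $m$. Invariance of $\sum_iX_i\otimes X_i$ means that
$$\sum_i[X_j,X_i]\otimes X_i=\sum_iX_i\otimes[X_i,X_j].$$
Therefore the component $R_{\mathfrak s}=\sum_i\omega_i\otimes X_i$ satisfies
$$R_{\mathfrak s}=\sum_{i,j}(X_i\cdot\omega_j)\otimes[X_i,X_j]=\Omega R_{\mathfrak s},\qquad\text{where }\ \Omega=\sum_iX_i\otimes\operatorname{ad}X_i .\tag{2}$$
If $R_{\mathfrak s}\neq0$, then $\Omega$ has the eigenvalue $1$ on $\Lambda^2V^*\otimes\mathfrak s$.

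**The eigenvalues of $\Omega$.** Put $d=\operatorname{ind}(\mathfrak s,V)$. Let $(\ ,\ )$ be the inner product on weights induced by the trace form, so that $(\theta,\theta)=4/\operatorname{tr}_VH^2=2/d$. On the irreducible module $U_\nu$ of highest weight $\nu$, the Casimir element $\sum_iX_i^2$ acts by $c(\nu)=(\nu,\nu+2\rho)$, where $\rho$ is half the sum of the positive roots.

Decompose $\Lambda^2V^*$ into irreducible $\mathfrak s$-modules $U_\mu$, and each $U_\mu\otimes\mathfrak s$ into irreducible modules $U_\nu$. Then $\mu+\theta-\nu$ is a sum of positive roots, so
$$c(\mu+\theta)-c(\nu)=(\mu+\theta-\nu,\ \mu+\theta+\nu+2\rho)\ge0 .$$
Thus $\Omega$ acts on $U_\nu$ by the scalar
$$\tfrac12\big(c(\nu)-c(\mu)-c(\theta)\big)\ \le\ (\mu,\theta)\ =\ \frac{\mu(H)}d\ \le\ \frac{h_1+h_2}d .$$
The last step holds because $h_1+h_2$ is the largest eigenvalue of $H$ on $\Lambda^2V^*$. So (2) and $R_{\mathfrak s}\ne0$ imply
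$$\sum_{h_i>0}h_i^2\ \le\ h_1+h_2 .\tag{3}$$

The $h_i$ are integers and $h_1\ge1$. Hence (3) forces $h_1=1$ and $h_2\in\{0,1\}$, and then $d\le2$. If $\dim V$ were $2$, we would have $h_2=-1$. ∎

## 3. Representations of index at most two

The next lemma is standard (compare [8]). We include its proof.

**Lemma 3.** *Let $\mathfrak g\subset\mathfrak{gl}(W)$ be complex, semisimple and irreducible, with a simple ideal $\mathfrak s$ of index $d\le2$. Then one of the following holds.*

(i) *$d=1$, and $\mathfrak g=\mathfrak s$ is $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$.*

(ii) *$d=2$, and $\mathfrak g=\mathfrak s$ is $\mathfrak{so}(W)$ with $\dim W\ge5$, or $\mathfrak g_2(\mathbb C)$ on $\mathbb C^7$, or $\mathfrak{spin}(7,\mathbb C)$ on $\mathbb C^8$.*

(iii) *$d=2$, and $\mathfrak g=\mathfrak s\oplus\mathfrak{sl}(2,\mathbb C)$ on $W=U\otimes\mathbb C^2$, where $\mathfrak s$ is $\mathfrak{sl}(U)$ or $\mathfrak{sp}(U)$. The second ideal has index $\dim U$.*

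*Proof.* First let $\mathfrak g=\mathfrak s$. Since $d\le2$, the eigenvalues of $H$ lie in $\{0,\pm1\}$, and $d$ is the multiplicity of the eigenvalue $1$.

The coroot $H$ is a combination of all the simple coroots with positive integer coefficients. So the highest weight $\lambda$ of $W$ has $\lambda(H)=1$ and is a fundamental weight $\varpi_k$. Also $\lambda\neq\theta$, since $\theta(H)=2$.

Let $\Delta$ be the Dynkin subdiagram of simple roots orthogonal to $\theta$. In the numbering of [6] we have the following table, where $B_1=C_1=A_1$ and $D_2=A_1+A_1$.

| Type | $\theta$ | $\Delta$ |
|---|---|---|
| $A_r$ | $\varpi_1+\varpi_r$ | $A_{r-2}$ (empty if $r\le2$) |
| $C_r$, $r\ge2$ | $2\varpi_1$ | $C_{r-1}$ |
| $B_r$, $r\ge3$ | $\varpi_2$ | $A_1+B_{r-2}$ |
| $D_r$, $r\ge4$ | $\varpi_2$ | $A_1+D_{r-2}$ |
| $G_2$ | $\varpi_2$ | $A_1$ |
| $F_4,\ E_6,\ E_7,\ E_8$ | $\varpi_1,\ \varpi_2,\ \varpi_1,\ \varpi_8$ | $C_3,\ A_5,\ D_6,\ E_7$ |

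Suppose the simple root $\alpha_k$ is not in $\Delta$. Then $\varpi_k$ occurs in $\theta$ but is not equal to it. This happens only in the first two rows, and gives (i).

Suppose $\alpha_k\in\Delta$. Then the weights $\lambda$ and $\lambda-\alpha_k$ both take the value $1$ on $H$, so $d=2$. A neighbour $\alpha_l$ of $\alpha_k$ in $\Delta$ would give a third such weight, $\lambda-\alpha_k-\alpha_l$. Hence $\alpha_k$ is an isolated node of $\Delta$.

The isolated nodes give $(G_2,\varpi_1)$, the spin representation $(B_3,\varpi_3)$, and
$$(A_3,\varpi_2),\quad(C_2,\varpi_2),\quad(B_r,\varpi_1),\quad(D_r,\varpi_1),\quad(D_4,\varpi_3),\quad(D_4,\varpi_4).$$
In each displayed case the image is $\mathfrak{so}(W)$. This is (ii).

Finally, let $\mathfrak g=\mathfrak s\oplus\mathfrak s'$ with $\mathfrak s'\ne0$. Then $W=U\otimes U'$ with $\dim U'\ge2$, and $d=\operatorname{ind}(\mathfrak s,U)\dim U'$. So $\operatorname{ind}(\mathfrak s,U)=1$ and $\dim U'=2$, which gives (iii). ∎

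If *every* simple ideal has index at most 2, then (iii) requires $\dim U=2$, and $\mathfrak g=\mathfrak{so}(4,\mathbb C)$. So in that case the possibilities are
$$\mathfrak{sl}(n,\mathbb C),\ \mathfrak{sp}(2n,\mathbb C)\ \ (n\ge2),\qquad\mathfrak{so}(n,\mathbb C)\ \ (n\ge4),\qquad\mathfrak g_2(\mathbb C),\qquad\mathfrak{spin}(7,\mathbb C).\tag{4}$$

## 4. Proof of Theorem 1(a)

Put $V=E\otimes\mathbb C$ and $\mathfrak g=\mathfrak h\otimes\mathbb C$. Since $E$ is irreducible of dimension at least 2, we have $\mathfrak g\neq0$. Moreover, either $V$ is irreducible, or $V=W\oplus\overline W$ with $W$ irreducible and $W\cong E$ as a real $\mathfrak h$-module.

By the Ambrose–Singer theorem, $\mathfrak h$ is spanned by the values of the tensors obtained by parallel transport of the curvature to $o$. These tensors lie in $K(\mathfrak h)$ and have $\operatorname{Ric}=0$. Applying Theorem 2 to their complexifications gives:

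$(*)$ *$\dim E\ge3$, the algebra $\mathfrak g$ is semisimple, and each of its simple ideals has index at most 2 on $V$.*

It remains to read off the real forms.

**Case 1: $V$ is irreducible.** Then $\mathfrak g$ is in (4), and $\mathfrak h=\mathfrak g\cap\mathfrak{gl}(E)$. The special linear case gives $\mathfrak{sl}(n,\mathbb R)$ with $n\ge3$.

In the symplectic and orthogonal cases the invariant bilinear form is unique up to scale, so it can be chosen real on $E$. This gives $\mathfrak{sp}(2n,\mathbb R)$ with $n\ge2$ and $\mathfrak{so}(p,q)$ with $p+q\ge4$.

The real forms of $\mathfrak g_2(\mathbb C)$ are $\mathfrak g_2$ and $\tilde{\mathfrak g}_2$. The real forms of $\mathfrak{spin}(7,\mathbb C)$ with a real spin representation are $\mathfrak{spin}(7)$ and $\mathfrak{spin}(4,3)$.

**Case 2: some simple ideal $\mathfrak s$ acts nontrivially on both $W$ and $\overline W$.** By additivity, it has index 1 on each. Apply Lemma 3 to the images of $\mathfrak g$ on $W$ and on $\overline W$. Both are of type (i), so all other simple ideals act trivially on $V$, and $\mathfrak g=\mathfrak s$.

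Thus $\mathfrak h$, acting on $E\cong W$, is a real form of $\mathfrak{sl}(W)$ or $\mathfrak{sp}(W)$. The split forms, including $\mathfrak{su}(1,1)$, preserve a real form of $W$, which contradicts irreducibility. The remaining forms are the algebras $\mathfrak{sl}(n,\mathbb H)$, $\mathfrak{su}(p,q)$ and $\mathfrak{sp}(p,q)$ of List I. Here $\mathfrak{sp}(1)=\mathfrak{su}(2)=\mathfrak{sl}(1,\mathbb H)$.

**Case 3: each simple ideal acts nontrivially on only one of $W$ and $\overline W$.** Then $\mathfrak g=\mathfrak k\oplus\overline{\mathfrak k}$, where $\mathfrak k\subset\mathfrak{gl}(W)$ is in (4), and $\mathfrak h=\{X+\overline X:X\in\mathfrak k\}$. So $(\mathfrak h,E)$ is $(\mathfrak k,W)$ regarded over $\mathbb R$. These are the complex entries of the two lists. ∎

## 5. Proof of Theorem 1(b)

We show that $\operatorname{Ric}=0$ for every $R\in K(\mathfrak h)$.

**The quaternionic algebras.** Since $\mathfrak{sp}(p,q)\subset\mathfrak{sl}(p+q,\mathbb H)$, it suffices to treat $\mathfrak h=\mathfrak{sl}(n,\mathbb H)$. Let $A$ be scalar multiplication by a quaternion. It commutes with $\mathfrak h=[\mathfrak h,\mathfrak h]$, so $\operatorname{tr}(AX)=0$ for all $X\in\mathfrak h$. Then (1) gives $\operatorname{Ric}(x,Ay)=\operatorname{Ric}(y,Ax)$.

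Taking $A=1$ shows that $\operatorname{Ric}$ is symmetric. Hence $\operatorname{Ric}(x,Ay)=\operatorname{Ric}(Ax,y)$ for all such $A$. For anticommuting imaginary units $I$ and $J$ we obtain
$$\operatorname{Ric}(x,IJy)=\operatorname{Ric}(JIx,y)=\operatorname{Ric}(x,JIy)=-\operatorname{Ric}(x,IJy).$$
So $\operatorname{Ric}=0$.

**The remaining algebras.** The claim depends only on the complexification of $(\mathfrak h,E)$, because $K(\mathfrak h\otimes\mathbb C)=K(\mathfrak h)\otimes\mathbb C$. We may therefore replace $\mathfrak h$ by one of the compact algebras $\mathfrak{su}(n)$, $\mathfrak g_2$, $\mathfrak{spin}(7)$. For the two complex entries we use instead
$$\mathfrak g_2\oplus\mathfrak g_2\subset\mathfrak{so}(14),\qquad\mathfrak{spin}(7)\oplus\mathfrak{spin}(7)\subset\mathfrak{so}(16).$$
Each of these algebras annihilates a nonzero spinor $\psi$ (see [14], and take tensor products for the two sums).

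Let $(e_a)$ be an orthonormal basis, with $e_a^2=-1$ in the Clifford algebra. Since $R(e_a,x)\in\mathfrak h$ annihilates $\psi$,
$$0=\sum_{a,b,c}\langle R(e_a,x)e_b,e_c\rangle\,e_ae_be_c\,\psi=2\sum_b\operatorname{Ric}(x,e_b)\,e_b\,\psi .$$
In the middle sum, the terms with $a,b,c$ distinct cancel by pair symmetry and the Bianchi identity. The terms with $a=b$ and those with $a=c$ each give half of the right side. Clifford multiplication by a nonzero real vector is invertible, so $\operatorname{Ric}=0$. ∎

## 6. Proof of Theorem 1(c)

### Orthogonal algebras

Let $m\ge3$. For arbitrary signs $\varepsilon_i$, consider the metrics of Kasner type [9]
$$g=\varepsilon_0\,dt^2+\sum_{i=1}^m\varepsilon_i\,t^{2a_i}dx_i^2\qquad(t>0).$$
Put $\kappa=-\varepsilon_0t^{-2}$. The curvature operator is diagonal, with eigenvalue $\kappa a_i(a_i-1)$ on $\partial_t\wedge\partial_i$ and $\kappa a_ia_j$ on $\partial_i\wedge\partial_j$. If no $a_i$ equals $0$ or $1$, it is invertible, so the holonomy algebra is all of $\mathfrak{so}(p,q)$, where $p+q=m+1$.

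The Ricci endomorphism is diagonal, with eigenvalues
$$\kappa\sum_j(a_j^2-a_j)\qquad\text{and}\qquad\kappa\,a_i\Big(\sum_ja_j-1\Big).$$
The choice $a=(\frac2m,\dots,\frac2m,\frac2m-1)$ has $\sum a_j=\sum a_j^2=1$, so it is Ricci-flat. The choice $a=(2,\dots,2)$ is not. Both have full holonomy.

For $\mathfrak{so}(m+1,\mathbb C)$, read $g$ as a holomorphic metric on $\{\operatorname{Re}t>0\}$. Its Levi-Civita connection has complex-multilinear curvature given by the same formulas. The Ricci tensor of the underlying real connection is twice the real part of the complex one. So the same two choices work.

### Special linear and symplectic algebras

We glue elementary connections using cut-off functions, as Armstrong does for $\mathfrak{sl}(2,\mathbb C)$ in [2].

Let $\mathfrak h$ be a special linear or symplectic algebra in List II, over $\mathbb F=\mathbb R$ or $\mathbb C$. It is spanned over $\mathbb R$ by its elements of rank one over $\mathbb F$. These have the form $Nx=\xi(x)v$, where $\xi$ is $\mathbb F$-linear and $\xi(v)=0$. In the symplectic case, $\xi$ is a multiple of the symplectic dual of $v$.

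Fix such an $N$, a nonzero real linear form $\ell$ on $E$, and a smooth function $f:\mathbb R\to\mathbb R$. With $D$ the flat connection on $E$, put
$$\nabla_xy=D_xy+f(\ell)\,\xi(x)\,\xi(y)\,v.\tag{5}$$
This connection is torsion-free, and its connection form $f(\ell)\,\xi\otimes N$ takes values in the abelian subalgebra $\mathbb FN\subset\mathfrak h$. Its curvature and Ricci tensor are
$$R(x,y)=f'(\ell)\big(\ell(x)\xi(y)-\ell(y)\xi(x)\big)N,\qquad\operatorname{Ric}(x,y)=f'(\ell)\,\ell\big(\xi(x)\xi(y)v\big).$$

Choose $\ell$ so that $\ell(\mathbb Fv)=0$ and $1\in\xi(\ker\ell)$. Then $\nabla$ is Ricci-flat, and $N$ is a value of $R$ wherever $f'(\ell)\ne0$. For each $N$, infinitely many directions of $\ell$ are available:

- If $\mathbb F=\mathbb R$, take any $\ell$ that vanishes on $v$ and is independent of $\xi$. This uses $\dim E\ge3$.
- If $\mathbb F=\mathbb C$, replace $(\xi,v)$ by $(c\xi,c^{-1}v)$ for any $c\in\mathbb C^*$, and then take $\ell=\operatorname{Im}\xi$.

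Now let $N_1,\dots,N_k$ be rank-one elements spanning $\mathfrak h$ over $\mathbb R$. Fix a Euclidean inner product on $E$, and choose corresponding forms $\ell_i=\langle u_i,\cdot\rangle$ with distinct unit vectors $u_i$. For $r<1$ close to $1$, the caps $\{\ell_i>r\}$ of the open unit ball have disjoint closures. Take $f=0$ on $(-\infty,r]$ and $f'>0$ on $(r,\infty)$.

On the ball, use the $\mathfrak h$-valued connection form
$$\sum_if(\ell_i)\,\xi_i\otimes N_i .$$
Locally this connection has the form (5), so it is torsion-free and Ricci-flat. The radius towards $u_i$ meets only the $i$-th cap. Parallel transport along it therefore lies in $1+\mathbb FN_i$ and commutes with $N_i$. By Ambrose–Singer, the holonomy algebra at $0$ contains every $N_i$. So it equals $\mathfrak h$.

Finally, repeat the construction with one extra cap for which $\ell(v)\ne0$. The holonomy algebra is still $\mathfrak h$, and the Ricci tensor is nonzero on that cap. ∎

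## 7. Two consequences

**A criterion without tables.** Section 4 derives the two lists from $(*)$ alone. Every listed algebra is realised by a Ricci-flat connection, by (c) for List II and by (b) and [7] for List I. Hence an irreducible subalgebra $\mathfrak h\subset\mathfrak{gl}(E)$ with $\dim E\ge2$ is the holonomy algebra of a Ricci-flat connection if and only if it satisfies $(*)$.

**Algebras of Ricci type.** Armstrong also shows that most of the excluded families are of *Ricci type*, meaning that $\operatorname{Ric}$ is injective on $K(\mathfrak h)$. This too follows from Theorem 2.

Let $\mathfrak h\subset\mathfrak{gl}(E)$ be irreducible, and suppose $K(\mathfrak h)$ contains a nonzero tensor with $\operatorname{Ric}=0$. Then some simple ideal of $\mathfrak g=\mathfrak h\otimes\mathbb C$ has index at most 2. So $[\mathfrak g,\mathfrak g]$ acts on some irreducible summand of $E\otimes\mathbb C$ as in Lemma 3.

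The following families of [2, 3] do not appear in that lemma, so they are of Ricci type:

- the proper symplectic holonomy subalgebras;
- the "split" tensor representations other than the minimal Segre ones;
- $E_6$ and $\mathrm{Spin}(10)$, with any centre.

In the minimal Segre case $\mathbb C^m\otimes\mathbb C^2$ with $m\ge3$, the ideal $\mathfrak{sl}(2,\mathbb C)$ has index $m$. So Ricci-flat curvature takes values in $\mathfrak{sl}(m,\mathbb C)$, which is the reduction proved in [2].
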